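\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Trimming turns leave-one-out bounds into sub-Gaussian bounds}
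\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trimmed mean estimates a scalar expectation with Gaussian-type error when only the variance is finite and some observations are corrupted. We extend this to every learning problem that has a leave-one-out bound and satisfies a Bernstein-type variance condition. A rule with leave-one-out bound $r$ is run on random subsamples, and the outputs are compared by trimmed means. The winner has excess risk $O(r+v\log(1/\delta)/n+v\epsilon)$ with probability $1-\delta$, where $v$ is a weak variance and $\epsilon$ is the fraction of outliers. Neither higher moments nor uniform convergence are needed. The method gives two optimal bounds. For linear regression with $\E[Y^2\mid X]\le m^2$ and no assumption on $X\in\R^d$, we obtain excess risk $O(m^2(d+\log(1/\delta))/n)$, in time polynomial in $n$, $d$ and $1/\delta$. The previous bound had an extra logarithm and came from an inefficient procedure. We also prove that the Lugosi--Mendelson theorem on sub-Gaussian mean estimation holds for the Fr\'echet mean in every Hadamard space.
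\end{abstract}

\section{Introduction}

We study how much accuracy must be given up to make an estimate reliable with probability $1-\delta$, when the data have only two moments and an $\epsilon$-fraction of them may be corrupted. For the mean of a real random variable, a classical estimator gives the answer. Oliveira, Orenstein and Rico \cite{OOR} show that the trimmed mean, with about $\log(1/\delta)+\epsilon n$ points removed at each end, has squared error of order $\sigma^2(\log(1/\delta)/n+\epsilon)$. For a random vector with covariance $\Sigma$, Lugosi and Mendelson \cite{LM19,LM21} found that the optimal squared error is of order
\begin{equation}\label{eq:LM}
\frac{\tr\Sigma}{n}+\|\Sigma\|\left(\frac{\log(1/\delta)}{n}+\epsilon\right).
\end{equation}
The first term is what the sample mean achieves on average. Confidence and robustness are paid for \emph{additively}, and they cost no more than in one dimension.

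This paper asks how general (\ref{eq:LM}) is. The known extensions to learning problems control a trimmed or median-of-means process uniformly over a class, so their first term is a Rademacher or entropy complexity. In many problems, however, the optimal bound in expectation comes from a leave-one-out or stability argument, and uniform bounds are lossy or useless. The generic remedy is then to split the data into $\log(1/\delta)$ blocks, which \emph{multiplies} the error by $\log(1/\delta)$.

We show that a leave-one-out bound is enough for the additive form. The results fall into three groups.
\begin{itemize}
\item[\S\ref{sub:general}] Under a variance condition, any rule with a leave-one-out bound can be converted into an estimator satisfying the analogue of (\ref{eq:LM}). The only robust ingredient is the scalar trimmed mean.
\item[\S\ref{sub:regression}] The same method gives the optimal high-probability rate for heavy-tailed linear regression with no assumptions on the covariates.
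\item[\S\ref{sub:hadamard}] The bound (\ref{eq:LM}) holds in every space of nonpositive curvature, and for nonsmooth strongly convex stochastic optimization.
\end{itemize}
Throughout, $c$ and $C$ denote positive universal constants.

\subsection{From leave-one-out bounds to sub-Gaussian bounds}\label{sub:general}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ with law $P$ on a space $\cZ$. Let $\ell:\Theta\times\cZ\to\R$ be a loss, and let $\theta^*$ minimize the risk. The excess risk of $\theta$ is
\[e(\theta):=\E[\ell(\theta,Z)-\ell(\theta^*,Z)]\ge 0.\]
A \emph{sample} is a finite multiset of points of $\cZ$, and a \emph{rule} is a map $s\mapsto\hat\theta(s)\in\Theta$ on samples. For $S=\{Z_1,\dots,Z_{k+1}\}$, we write $S^{-i}$ for $S$ with $Z_i$ removed. We make two assumptions.
\begin{itemize}
\item[(V)] \emph{Weak variance.} For some $v>0$ and all $\theta\in\Theta$, $\ \Var(\ell(\theta,Z)-\ell(\theta^*,Z))\le v\,e(\theta)<\infty$.
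\item[(L)] \emph{Leave-one-out bound.} There is a function $b(s,z)\ge0$ such that, for $n/300\le k<n$,
\[\sum_{i=1}^{k+1}\left[\ell(\hat\theta(S^{-i}),Z_i)-\ell(\theta^*,Z_i)\right]\le\sum_{i=1}^{k+1}b(S^{-i},Z_i)\quad\text{almost surely},\]
and $\E\, b(s,Z)\le r$ for every sample $s$ of size $k$.
\end{itemize}
Taking expectations in (L) is the usual way to prove that the rule has expected excess risk at most $r$. For the sample mean and the squared Euclidean loss, (V) and (L) hold with $v=4\|\Sigma\|$ and $r=C\tr\Sigma/n$.

We observe an \emph{$\epsilon$-contamination} $Z_1^\epsilon,\dots,Z_n^\epsilon$, which differs from $Z_1,\dots,Z_n$ in at most $\epsilon n$ positions. We call it \emph{non-anticipating} if $(Z_i^\epsilon)_{i\le n/2}$ is independent of $(Z_i)_{i>n/2}$. This allows an adversary who corrupts the data as they arrive. It also covers Huber's model and contamination in total variation, after $\epsilon$ is replaced by $C(\epsilon+\log(1/\delta)/n)$ to account for the random number of outliers.

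\begin{theorem}[Proof in \S\ref{sub:proofgeneral}]\label{thm:general}
Let $\delta\in(0,1/2)$ and $\epsilon\ge 0$ satisfy $\log(1/\delta)+\epsilon n\le cn$. For every loss and every rule there is a randomized estimator $\tilde\theta$, which depends only on the loss, the rule, $\delta$ and $\epsilon$, with the following property. If (V) and (L) hold and the contamination is non-anticipating, then with probability at least $1-\delta$,
\[e(\tilde\theta)\le C\left(r+v\,\frac{\log(1/\delta)}{n}+v\,\epsilon\right).\]
\end{theorem}

The estimator is simple to describe. Let $t=\log(5/\delta)+\epsilon n$. Draw $e^{O(t)}$ random subsamples from the first half of the data, and apply the rule to each of them. Compare every pair of outputs by the trimmed mean of their loss differences on the second half. Return the output whose worst comparison is best. The estimator does not use $v$ or $r$. Since (\ref{eq:LM}) is optimal, none of the three terms in the theorem can be improved in general.

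\subsection{Linear regression with arbitrary covariates}\label{sub:regression}

Let $(X,Y)$ take values in $\cH\times\R$, where $\cH$ is a separable Hilbert space, and let $R(g):=\E(g(X)-Y)^2$. Following Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ}, we assume only that
\begin{equation}\label{eq:m}
\E[Y^2\mid X]\le m^2\quad\text{almost surely.}
\end{equation}
The regression function need not be linear, and $X$ need not have any moments. The goal is to predict as well as the best linear function. It is shown in \cite{MVZ} that this requires a nonlinear predictor.

For $\cH=\R^d$, the predictor of Forster and Warmuth \cite{FW} has expected excess risk $O(m^2d/n)$. Its excess risk can nevertheless be of order $m^2$ with constant probability \cite{MVZ}. The best high-probability bound known to us is that of \cite{MVZ},
\[Cm^2\,\frac{d\log(n/d)+\log(1/\delta)}{n},\]
and it is attained by a procedure that searches over exponentially large nets.

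To state our result in any dimension, define for $\lambda>0$
\[d_\lambda:=\inf_V\left\{\dim V+\lambda^{-1}\E\dist(X,V)^2\right\},\]
where $V$ ranges over the finite-dimensional subspaces of $\cH$. If $\Sigma=\E[X\otimes X]$ exists, then $d_\lambda\le 2\tr(\Sigma(\Sigma+\lambda I)^{-1})$. When $\cH=\R^d$ we also allow $\lambda=0$ and set $d_0:=d$.

\begin{theorem}[Proof in Section \ref{sec:regression}]\label{thm:regression}
Let $\delta\in(0,1/2)$, $\epsilon\in[0,1]$ and $\lambda\ge0$. There is a randomized predictor $\tilde g$, depending only on $m,\lambda,\delta,\epsilon$ and the data, with the following property. If (\ref{eq:m}) holds and the contamination is non-anticipating, then with probability at least $1-\delta$,
\[R(\tilde g)\le\inf_{w\in\cH}\left\{R(\langle w,\cdot\rangle)+C\lambda\|w\|^2\right\}+Cm^2\left(\frac{d_\lambda+\log(1/\delta)}{n}+\epsilon\right).\]
In particular, for $\cH=\R^d$ and $\lambda=\epsilon=0$,
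\[R(\tilde g)-\inf_{w\in\R^d}R(\langle w,\cdot\rangle)\le Cm^2\,\frac{d+\log(1/\delta)}{n}.\]
In this case $\tilde g$ can be constructed and evaluated with a number of arithmetic operations that is polynomial in $n$, $d$ and $1/\delta$.
\end{theorem}

For $\lambda=0$, all three terms are optimal up to the trivial bound $m^2$. The term $d/n$ is the minimax rate of linear aggregation \cite{Tsybakov}. The other two are already needed when $X\equiv1$, which is scalar mean estimation \cite{DLLO,Minsker18}.

\subsection{Nonpositive curvature and convex optimization}\label{sub:hadamard}

Let $(\mathcal M,\dd)$ be a separable Hadamard space, that is, a complete CAT(0) space. Examples are Hilbert spaces, metric trees, spaces of phylogenetic trees, and positive definite matrices with the affine-invariant metric. If $\E\,\dd(\theta,Z)^2$ is finite, it has a unique minimizer $\mu$, the Fr\'echet mean. Define
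\[\sigma^2:=\E\,\dd(\mu,Z)^2,\qquad \sigma_w^2:=\sup_{\theta\ne\mu}\Var\left(\frac{\dd(\theta,Z)^2-\dd(\mu,Z)^2}{2\,\dd(\theta,\mu)}\right).\]
In a Hilbert space these are $\tr\Sigma$ and $\|\Sigma\|$. In general, the quotient is a $1$-Lipschitz function of $Z$ by the quadruple inequality \cite{Sturm}, so $\sigma_w\le\sigma$.

\begin{theorem}[Proof in \S\ref{sub:proofhadamard}]\label{thm:hadamard}
Let $\delta\in(0,1/2)$ and $\log(1/\delta)+\epsilon n\le cn$. There is a randomized estimator $\tilde\mu$, depending only on $\delta$, $\epsilon$ and the data, with the following property. For every $P$ with $\sigma<\infty$ and \emph{every} $\epsilon$-contamination, with probability at least $1-\delta$,
\[\dd(\tilde\mu,\mu)^2\le C\left(\frac{\sigma^2}{n}+\sigma_w^2\,\frac{\log(1/\delta)}{n}+\sigma_w^2\,\epsilon\right).\]
\end{theorem}

Bartl, Lugosi, Oliveira and Rico \cite{BL0R} introduced bounds with a global and a local variance term for Fr\'echet means. They apply them to spaces with curvature bounded from below and to uniformly convex Banach spaces. Theorem \ref{thm:hadamard} needs no lower bound on curvature, and no condition on dimension or entropy \cite{YunPark}. In this generality, the best earlier bound that we know is $C\sigma^2\log(1/\delta)/n$. It follows by combining Sturm's law of large numbers \cite{Sturm} with a metric median of means \cite{HsuSabato}.

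The same argument applies to convex optimization, where uniform convergence can fail altogether \cite{SSSS}.

\begin{corollary}[Proof in \S\ref{sub:proofconvex}]\label{cor:convex}
Let $\Theta$ be a closed convex subset of a separable Hilbert space. Suppose that each $\ell(\cdot,z)$ is continuous and $\alpha$-strongly convex, with a subgradient $\nabla\ell(\theta,z)$ at every $\theta\in\Theta$. Suppose also that, for all $\theta\in\Theta$,
\[\E\|\nabla\ell(\theta,Z)\|^2\le L^2\quad\text{and}\quad\|\operatorname{Cov}(\nabla\ell(\theta,Z))\|\le\tau^2.\]
Then Theorem \ref{thm:general} applies to empirical risk minimization, and gives
\[e(\tilde\theta)\le\frac{C}{\alpha}\left(\frac{L^2}{n}+\tau^2\,\frac{\log(1/\delta)}{n}+\tau^2\epsilon\right).\]
\end{corollary}

\begin{remark}
Our constants are large, and we have not tried to reduce them. The running time is polynomial in $1/\delta$ rather than in $\log(1/\delta)$, and it is exponential in $\epsilon n$. Only Theorem \ref{thm:hadamard} allows the fully adaptive adversary of \cite{OOR}. We do not know whether non-anticipation can be dropped from the other results.
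\end{remark}

\subsection{Technical and conceptual contributions}

On the real line, a sample that is atypical at level $e^{-t}$ is repaired by removing its $O(t)$ most extreme points. In a general problem there is no order, and it is not clear which points should be removed. We let chance choose them. A random subsample avoids any given $t$ points with probability $e^{-O(t)}$, and trimmed means can select from a list of $e^{O(t)}$ candidates at a cost of $O(vt/n)$.

The main work is to prove that good subsamples exist and are not too rare. Our master theorem (Theorem \ref{thm:master}) shows that, with probability $1-e^{-t}$, a fraction $e^{-O(t)}$ of all subsamples are good. To prove it, we tilt the law of the data towards samples that have few good subsamples. The tilted law is not a product, but it has three useful properties.
\begin{enumerate}
\item It is exchangeable, so the leave-one-out inequality applies to it.
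\item Its relative entropy is $O(t)$, so the conditional law of one more observation is within $O(t/n)$ of $P$ in relative entropy.
\item The density of this conditional law is \emph{bounded}, because adding one point can at most halve the fraction of good subsamples.
\end{enumerate}
The third property is what lets us work with two moments. Together, the three show that the rule performs well under the tilted law, which is possible only if bad samples are rare.

\subsection{Additional background}

\subsubsection{Sub-Gaussian estimators}

The finite-sample theory goes back to Catoni \cite{Catoni} and to Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO}. Learning with heavy tails has been treated by min-max comparisons \cite{AudibertCatoni,LecueLerasle}, by tournaments \cite{LM20} and by trimmed empirical processes \cite{OliveiraResende}. Our selection step in Proposition \ref{prop:minmax} is the finite version of these constructions, and we do not claim it as new. Recent work addresses sharp constants \cite{GHP,vPZ,Rubtsov}, other norms \cite{ACHLZ} and noise with infinite variance \cite{TLSJ}. We do not pursue these directions.

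\subsubsection{Leave-one-out bounds and high confidence}

Leave-one-out arguments give optimal bounds in expectation for classification \cite{HLW}, regression \cite{FW} and stable algorithms \cite{BE,SSSS}. The closest earlier work is by Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ}. They use martingales to turn leave-one-out bounds into optimal high-probability bounds, for bounded losses in the realizable case. Dughmi, Kalayci and York \cite{DKY} treat the agnostic case for bounded losses, with an additional term of order $\sqrt{\log(1/\delta)/n}$. Van der Hoeven, Zhivotovskiy and Cesa-Bianchi \cite{vdHZC} start from regret bounds and use a negative quadratic term, as we do in Section \ref{sec:regression}. In these works the confidence term is governed by a bound on the range of the loss, whereas here it is governed by the weak variance.

\subsubsection{Other ingredients}

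Drawing random subsamples in the hope of missing all outliers is the idea of RANSAC \cite{RANSAC}. The proof of the master theorem is in the spirit of the entropy method \cite{BLM}. Proposition \ref{prop:aggregate} adapts the use of midpoints and variance penalties in optimal aggregation \cite{Audibert,LecueRigollet,MVZ}. The block argument in \S\ref{sub:proofhadamard} is a variant of the median-of-means selection rule of \cite{HsuSabato}.

\subsection{Organization}

Section \ref{sec:prelim} collects two standard facts. Section \ref{sec:master} proves the master theorem, and Section \ref{sec:select} describes the selection step. Section \ref{sec:general} proves Theorems \ref{thm:general} and \ref{thm:hadamard} and Corollary \ref{cor:convex}. Section \ref{sec:regression} deals with regression.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $Z_J=\{Z_i:i\in J\}$ for $J\subset[n]$. All maps are assumed measurable. The auxiliary randomness of an estimator is independent of both the clean and the contaminated data. The constants $c$ and $C$ may change from line to line. Note that a condition of the form $1\le t\le cn$ forces $n$ to be large.

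\subsection{The trimmed mean}

For $t\ge1$, let $\TM_t(y_1,\dots,y_n)$ be the average of the numbers that remain after the $\lceil5t\rceil$ smallest and the $\lceil5t\rceil$ largest are removed. This map is odd. The next lemma is a form of the finite-variance bound in \cite{OOR}. We include a short proof.

\begin{lemma}\label{lem:TM}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with mean $\mu$ and variance $\sigma^2$, and let $1\le t\le n/24$. With probability at least $1-3e^{-t}$, every sequence $y$ that differs from $(\xi_i)$ in at most $t$ positions satisfies $|\TM_t(y)-\mu|\le C\sigma\sqrt{t/n}$.
\end{lemma}

\begin{proof}
Assume $\mu=0$. Let $M=\sigma\sqrt{n/t}$, and let $\phi$ be the projection onto $[-M,M]$. Since $\PP(|\xi_1|>M)\le t/n$, Chernoff's bound shows that at most $4t$ of the $\xi_i$ lie outside $[-M,M]$, except with probability $(e/4)^{4t}\le e^{-t}$. Also $|\E\phi(\xi_1)|\le\sigma\sqrt{t/n}$. Bernstein's inequality therefore gives $|\sum_i\phi(\xi_i)|\le C\sigma\sqrt{nt}$, except with probability $2e^{-t}$.

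On these events, all entries of $y$ that survive the trimming lie in $[-M,M]$. Their sum differs from $\sum_i\phi(\xi_i)$ by at most $(2\lceil5t\rceil+2t)M\le14\sigma\sqrt{nt}$, and there are at least $n/2$ of them.
\end{proof}

\subsection{Exchangeable laws with small entropy}

\begin{lemma}\label{lem:entropy}
Let $\nu$ be an exchangeable law of $(W_1,\dots,W_n)$ whose density with respect to a product law $Q^n$ takes values in $(0,e^T]$. For $k<n$, let $\rho_k$ be the conditional density of $W_{k+1}$ given $W_1,\dots,W_k$, with respect to $Q$. Then
\[\kappa_k:=\E_\nu\int(\rho_k\log\rho_k-\rho_k+1)\,dQ\le\frac{T}{n-k}.\]
\end{lemma}

\begin{proof}
By the chain rule, $\kappa_0+\dots+\kappa_{n-1}$ is the relative entropy of $\nu$, which is at most $T$. By exchangeability, $\rho_k$ is also the conditional density of $W_{k+2}$ given $W_1,\dots,W_k$. Convexity of relative entropy then gives $0\le\kappa_k\le\kappa_{k+1}$.
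\end{proof}

\section{Random subsamples: a master theorem}\label{sec:master}

This section concerns the clean data $Z_1,\dots,Z_n$. We measure the quality of a sample $s$ by a number $\cE(s)$, for instance the excess risk of the rule minus its leave-one-out bound. The following definition says that $\cE$ is controlled by a leave-one-out inequality, in a way that is stable under bounded reweightings of $P$.

\begin{definition}\label{def:certified}
Let $v>0$. A real-valued function $\cE$ on samples is \emph{$v$-certified} if it is bounded from below, and if there is a function $\Delta(s,z)$ such that the following hold for $n/100\le k<n$.
\begin{itemize}
\item[(C1)] For $S=\{Z_1,\dots,Z_{k+1}\}$, we have $\sum_{i=1}^{k+1}\Delta(S^{-i},Z_i)\le0$ almost surely.
\item[(C2)] For every sample $s$ of size $k$, $\Delta(s,\cdot)\in L^1(P)$, and every $\rho:\cZ\to[0,1.1]$ satisfies
\[\cE(s)\le\int\rho(z)\,\Delta(s,z)\,P(dz)+v\int(\rho-1)^2\,dP.\]
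\end{itemize}
\end{definition}

Let $J\subset[n]$ contain each index independently with probability $1/40$. We write $\E_J$ and $\PP_J$ for averages over $J$ with the data held fixed.

\begin{theorem}\label{thm:master}
Let $\cE$ be $v$-certified and let $1\le t\le cn$. Put
\[u:=\frac{2000\,vt}{n},\qquad\psi(s):=\left(1-\frac{\cE(s)}{u}\right)_+\one\{|s|\ge n/100\}.\]
With probability at least $1-e^{-t}$, every set $O\subset[n]$ with $|O|\le t$ satisfies
\[\E_J\left[\psi(Z_J)^{20}\,\one\{J\cap O=\emptyset\}\right]\ge e^{-102t}.\]
\end{theorem}

When $\cE\ge-u$, the theorem says that a fraction $e^{-O(t)}$ of the subsamples avoid $O$ and have $\cE<u$. The weight $\psi^{20}$ is there for regression, where $\cE$ can be very negative.

\begin{proof}
We draw $J$ in two stages, as $J=I\cap K$. Here $I$ and $K$ are independent, and contain each index independently with probabilities $1/20$ and $1/2$ respectively. Let $W_i=Z_i$ if $i\in I$, and $W_i=*$ otherwise, where $*$ is a new symbol. The $W_i$ are i.i.d.\ with law $Q=\frac1{20}P+\frac{19}{20}\delta_*$.

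For a vector $w\in(\cZ\cup\{*\})^n$ and a set $B\subset[n]$, let $w_B$ be the sample formed by the entries $w_i\ne*$ with $i\in B$. Thus $W_K=Z_J$. Set $T=2t+3\le5t$ and define
\[G(w):=\left(\E_K\,\psi(w_K)^{20}\right)^{1/20},\qquad H(w):=\frac{1}{G(w)+e^{-T}}.\]
Both functions are symmetric, and $0<H\le e^T$. Steps 1 to 3 prove that
\begin{equation}\label{eq:EH}
\E H(W)\le5,
\end{equation}
and Step 4 deduces the theorem. In proving (\ref{eq:EH}) we may assume $\E H(W)\ge1$. Let $\nu$ be the exchangeable law with density $H/\E H(W)\le e^T$ with respect to $Q^n$, and let $\rho_k$ be as in Lemma \ref{lem:entropy}.

\medskip\noindent\underline{Step 1: the conditional densities are bounded.} Let $w'$ be obtained from $w$ by replacing $w_i$ with $*$. The sample $w'_K$ does not depend on whether $i\in K$, and it equals $w_K$ when $i\notin K$. Hence $G(w)^{20}\ge G(w')^{20}/2$, and so $H(w)\le2^{1/20}H(w')$.

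Take $i=k+1$ and integrate over the coordinates $k+2,\dots,n$. This gives $\rho_k(z)\le2^{1/20}\rho_k(*)$ for all $z\in\cZ$. Since $\frac{19}{20}\rho_k(*)\le1$, we obtain
\[\rho_k(z)\le2^{1/20}\cdot\frac{20}{19}<1.1.\]
On $[0,1.1]$ we have $x\log x-x+1\ge(x-1)^2/2.2$. As $Q\ge P/20$, Lemma \ref{lem:entropy} yields
\begin{equation}\label{eq:chi}
\E_\nu\int(\rho_k-1)^2\,dP\le44\kappa_k\le\frac{88\,T}{n}\qquad\text{for }k\le n/2.
\end{equation}

\medskip\noindent\underline{Step 2: leave-one-out under $\nu$.} Fix $k$ with $n/4\le k\le n/2$. For $i\le k+1$, let $S_i=W_{[k+1]\setminus\{i\}}$ and
\[\Delta_i:=\Delta(S_i,W_i)\,\one\{W_i\ne*,\ |S_i|\ge n/100\}.\]
All the samples $S_i$ with $W_i\ne*$ have the same size. So either every $\Delta_i$ vanishes, or $\sum_i\Delta_i$ is the sum in (C1) for the sample $W_{[k+1]}$. Since $\nu$ is absolutely continuous with respect to $Q^n$, it follows that $\sum_i\Delta_i\le0$ almost surely under $\nu$.

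Choosing $\rho=\one\{\Delta(s,\cdot)<0\}$ in (C2) gives $\int(-\Delta(s,\cdot))_+\,dP\le v-\inf\cE$. The negative part of $\Delta_i$ is therefore $\nu$-integrable, and exchangeability gives $\E_\nu\Delta_{k+1}\le0$. Write $S=W_{[k]}$ and let $A$ be the event $\{|S|\ge n/100\}$. Conditioning on $W_1,\dots,W_k$, we find that
\[\E_\nu\left[\one_A\int\rho_k(z)\,\Delta(S,z)\,P(dz)\right]=20\,\E_\nu\Delta_{k+1}\le0.\]
By Step 1 we may apply (C2) with $\rho=\rho_k$. Together with (\ref{eq:chi}), this gives
\begin{equation}\label{eq:Enu}
\E_\nu[\one_A\,\cE(S)]\le\frac{88\,vT}{n}\le\frac u4.
\end{equation}

\medskip\noindent\underline{Step 3: proof of (\ref{eq:EH}).} Under $Q^n$, the size $|S|$ is binomial with mean at least $n/80$. Hence $\nu(A^c)\le e^{T}e^{-c'n}$ for a universal $c'>0$. This is at most $1/4$ if the constant $c$ in the theorem is small enough. Since $\psi(S)\ge\one_A(1-\cE(S)/u)$, (\ref{eq:Enu}) gives $\E_\nu\psi(W_{[k]})\ge1/2$.

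This holds for all $k$ in $[n/4,n/2]$, and $|K|$ lies in that range with probability at least $2/5$. By Jensen's inequality and exchangeability,
\[\E_\nu G\ge\E_K\E_\nu\,\psi(W_K)\ge\frac15.\]
On the other hand, $GH\le1$, so $\E_\nu G=\E[G(W)H(W)]/\E H(W)\le1/\E H(W)$. This proves (\ref{eq:EH}).

\medskip\noindent\underline{Step 4: conclusion.} By (\ref{eq:EH}) and Markov's inequality, the data satisfy $\E_IH(W)\le5e^t$ with probability at least $1-e^{-t}$. Fix such data. Then
\[\PP_I\left(G(W)<e^{-T}\right)\le2e^{-T}\,\E_IH(W)\le10e^{-t-3}\le\tfrac12e^{-t}.\]
If $|O|\le t$, then $\PP_I(I\cap O=\emptyset)\ge0.95^t\ge e^{-t}$. Therefore
\[\E_J\left[\psi(Z_J)^{20}\one\{J\cap O=\emptyset\}\right]\ge\E_I\left[G(W)^{20}\one\{I\cap O=\emptyset\}\right]\ge\tfrac12e^{-t}e^{-20T}\ge e^{-102t}.\qedhere\]
\end{proof}

\section{Selection by trimmed means}\label{sec:select}

In this section the list of candidates is deterministic, and $t\ge1$. We observe $n$ i.i.d.\ points, of which at most $t$ have been replaced arbitrarily. For a function $f$ on $\cZ$, $\TM_t[f]$ denotes the trimmed mean of its values at the observed points.

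\subsection{Selection under the weak variance condition}

\begin{proposition}\label{prop:minmax}
Assume (V). Let $\theta_1,\dots,\theta_N\in\Theta$, and suppose that $t':=t+2\log N\le n/24$. Put $T_{ij}=\TM_{t'}[\ell(\theta_i,\cdot)-\ell(\theta_j,\cdot)]$, and let $\hat\imath$ minimize $\max_jT_{ij}$ over $i$. With probability at least $1-3e^{-t}$,
\[e(\theta_{\hat\imath})\le6\min_ie(\theta_i)+\frac{Cvt'}{n}.\]
\end{proposition}

\begin{proof}
Write $e_i=e(\theta_i)$. By (V), the standard deviation of $\ell(\theta_i,Z)-\ell(\theta_j,Z)$ is at most $\sqrt{ve_i}+\sqrt{ve_j}$. Lemma \ref{lem:TM} and a union bound show that, with the stated probability,
\[|T_{ij}-(e_i-e_j)|\le\tfrac12(e_i+e_j)+\eta\quad\text{for all }i,j,\qquad\text{where }\eta=Cvt'/n.\]
Let $l$ minimize $e_l$. Then
\[\tfrac12e_{\hat\imath}-\tfrac32e_l-\eta\le T_{\hat\imath l}\le\max_jT_{lj}\le\tfrac32e_l+\eta.\qedhere\]
\end{proof}

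\subsection{Aggregation for the square loss}

In regression we need leading constant $1$ in front of the best risk. We also need a penalty that grows with the position of a candidate in the list.

\begin{proposition}\label{prop:aggregate}
Assume (\ref{eq:m}) with $m=1$, and let $g_1,\dots,g_N:\cH\to[-1,1]$. Put $t_i=t+2\log(i+1)$, and suppose that $t_N\le n/48$. There is a data-dependent convex combination $\tilde g$ of the $g_i$ such that, with probability at least $1-e^{-t}$,
\[R(\tilde g)\le R(g_l)+\frac{Ct_l}{n}\qquad\text{for all }l\le N.\]
\end{proposition}

\begin{proof}
Write $R_i=R(g_i)$ and $d_{ij}^2=\E(g_i(X)-g_j(X))^2$. Define
\[T_{ij}=\TM_{t_i+t_j}\left[(g_i(x)-y)^2-(g_j(x)-y)^2\right],\qquad D_{ij}=\TM_{t_i+t_j}\left[(g_i(x)-g_j(x))^2\right].\]
The matrix $T$ is antisymmetric and $D$ is symmetric. By (\ref{eq:m}), the two functions in brackets have second moments at most $16d_{ij}^2$. We apply Lemma \ref{lem:TM} to each of them, and note that $\sum_{i,j}6e^{-t_i-t_j}\le e^{-t}$. So there is a universal $C_1$ such that, with probability at least $1-e^{-t}$, for all $i,j$,
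\begin{equation}\label{eq:pair}
\max\left\{|T_{ij}-(R_i-R_j)|,\ |D_{ij}-d_{ij}^2|\right\}\le\frac{d_{ij}^2}{100}+\frac{C_1(t_i+t_j)}{n}.
\end{equation}

Consider the zero-sum game in which one player chooses a pair $(i,j)$, the other chooses $l$, and the first player pays
\[U(i,j;l):=\frac{T_{il}+T_{jl}}{2}+\frac{D_{il}+D_{jl}-2D_{ij}}{16}+\frac{C_1(t_i+t_j-2t_l)}{n}.\]
If $i,j,l$ are independent with a common law, then $U$ has mean zero. By the minimax theorem, there is a law $\Pi$ on pairs such that $\E_\Pi U(i,j;l)\le0$ for every $l$. We set $\tilde g=\E_\Pi(g_i+g_j)/2$.

When (\ref{eq:pair}) holds,
\[U(i,j;l)\ge\frac{R_i+R_j}{2}-\frac{d_{ij}^2}{4}-R_l-\frac{4C_1t_l}{n}=R\left(\frac{g_i+g_j}{2}\right)-R_l-\frac{4C_1t_l}{n}.\]
The result follows by averaging over $\Pi$ and using the convexity of $R$.
\end{proof}

\section{Sub-Gaussian bounds under a weak variance condition}\label{sec:general}

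In this section and the next, the \emph{candidates} are built as follows. Let $n_1=\lfloor n/2\rfloor$ and $t=\log(5/\delta)+\epsilon n$. Draw independent sets $J_1,\dots,J_N\subset[n_1]$, each containing every index independently with probability $1/40$. The $i$-th candidate is the output of the rule on the observed sample $Z^\epsilon_{J_i}$.

Let $O$ be the set of corrupted indices in $[n_1]$. Then $|O|\le t$, and $Z^\epsilon_J=Z_J$ whenever $J\cap O=\emptyset$. We apply Theorem \ref{thm:master} with $n_1$ in place of $n$, noting that $n_1/100\ge n/300$. By non-anticipation, the list of candidates is independent of the clean second half of the data. We may therefore condition on the list and apply the results of Section \ref{sec:select} to the second half.

\subsection{Proof of Theorem \ref{thm:general}}\label{sub:proofgeneral}

\begin{proof}
Take $N=\lceil e^{117t}\rceil$, and let $\tilde\theta$ be the candidate selected by Proposition \ref{prop:minmax}. For the analysis, put $\bar v=\max\{3v,\,rn/t\}$ and
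\[\cE(s):=\min\left\{\frac{e(\hat\theta(s))}{4},\frac{\bar v}{8}\right\}-1.1\,r.\]
We claim that $\cE$ is $\bar v$-certified, with
\[\Delta(s,z)=D_s(z)-b(s,z),\qquad D_s:=\ell(\hat\theta(s),\cdot)-\ell(\theta^*,\cdot).\]
Condition (C1) is the inequality in (L). For (C2), fix $s$ and $\rho$. Write $e=e(\hat\theta(s))$, $\bar\rho=\int\rho\,dP$ and $\chi^2=\int(\rho-1)^2dP$. We have $\int\rho\,b(s,\cdot)\,dP\le1.1r$. By (V) and the Cauchy--Schwarz inequality,
\[\int\rho D_s\,dP\ge\bar\rho\,e-\sqrt{ve\,\Var(\rho(Z))},\qquad\text{and}\qquad\Var(\rho(Z))\le\min\{\chi^2,\,1.1\bar\rho\}.\]
If $\bar\rho\ge1/2$, this lower bound is at least $e/2-\chi\sqrt{ve}\ge e/4-\bar v\chi^2$. If $\bar\rho<1/2$, it is at least $-1.1v/4\ge-\bar v/9$. In that case $\chi^2\ge1/4$, so $-\bar v/9\ge\bar v/8-\bar v\chi^2$. The claim follows.

Apply Theorem \ref{thm:master}, with $u=2000\bar vt/n_1$. Since $u\ge1.1r$, we have $\psi\le2$. So with probability at least $1-e^{-t}$,
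\[\PP_J\left(\cE(Z_J)<u,\ J\cap O=\emptyset\right)\ge2^{-20}e^{-102t}\ge e^{-116t}.\]
Given this, one of the sets $J_i$ has both properties, except with probability $\exp(-e^t)\le e^{-t}$.

For that set, $\min\{e/4,\bar v/8\}<2u$. As $t\le cn$, we have $2u<\bar v/8$. The corresponding candidate therefore has excess risk at most $8u\le C(r+vt/n)$. Proposition \ref{prop:minmax} now gives $e(\tilde\theta)\le C(r+vt/n)$, and the total failure probability is at most $5e^{-t}\le\delta$.
\end{proof}

The estimator does not depend on $v$. So the theorem also holds for $v=0$, by letting $v$ decrease to $0$.

\subsection{Stability of empirical minimizers}

The two remaining results use the standard stability calculation \cite{BE,SSSS}.

\begin{lemma}\label{lem:stability}
Let $(\Theta,\dd)$ be a metric space, and let $\hat\theta(s)$ minimize $F_s=\sum_{z\in s}\ell(\cdot,z)$. Suppose that, for all $s,\theta,\theta',z$,
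\[F_s(\theta)\ge F_s(\hat\theta(s))+\frac{\alpha|s|}{2}\dd(\theta,\hat\theta(s))^2,\qquad\ell(\theta,z)-\ell(\theta',z)\le\Gamma(\theta,z)\,\dd(\theta,\theta').\]
For $S=\{z_1,\dots,z_{k+1}\}$, put $\theta_0=\hat\theta(S)$ and $\theta_i=\hat\theta(S^{-i})$. Then
\[\ell(\theta_i,z_i)-\ell(\theta_0,z_i)\le\frac{2\,\Gamma(\theta_i,z_i)^2}{\alpha k}.\]
\end{lemma}

\begin{proof}
Call the left side $\gamma$. Since $F_S(\theta_0)\le F_S(\theta_i)$,
\[\frac{\alpha k}{2}\dd(\theta_0,\theta_i)^2\le F_{S^{-i}}(\theta_0)-F_{S^{-i}}(\theta_i)\le\gamma\le\Gamma(\theta_i,z_i)\,\dd(\theta_0,\theta_i).\]
Hence $\dd(\theta_0,\theta_i)\le2\Gamma(\theta_i,z_i)/(\alpha k)$, and the bound on $\gamma$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hadamard}}\label{sub:proofhadamard}

\begin{proof}
We use the variance inequality \cite[Propositions 4.3 and 4.4]{Sturm}. It states that a law $Q$ on $\mathcal M$ with finite second moment has a unique Fr\'echet mean $\mu_Q$, and that for all $\theta$,
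\[\int\dd(\theta,z)^2\,Q(dz)\ge\int\dd(\mu_Q,z)^2\,Q(dz)+\dd(\theta,\mu_Q)^2.\]

\noindent\underline{Step 1: clean data.} Take $\ell(\theta,z)=\dd(\theta,z)^2$, and let the rule be the empirical Fr\'echet mean. The variance inequality for $P$ gives $e(\theta)\ge\dd(\theta,\mu)^2$, so (V) holds with $v=4\sigma_w^2$.

For empirical measures, the same inequality shows that Lemma \ref{lem:stability} applies with $\alpha=2$ and $\Gamma(\theta,z)=2\dd(\theta,z)$. Thus $(1-4/k)\,\dd(\theta_i,z_i)^2\le\dd(\theta_0,z_i)^2$. For $k\ge8$, it follows that
\[\sum_i\dd(\theta_i,z_i)^2\le\left(1+\frac8k\right)\sum_i\dd(\theta_0,z_i)^2\le\left(1+\frac8k\right)\sum_i\dd(\mu,z_i)^2.\]
This is (L), with $b(s,z)=8\dd(\mu,z)^2/|s|$ and $r=C\sigma^2/n$. Theorem \ref{thm:general} now gives the result for $\epsilon=0$.

\medskip\noindent\underline{Step 2: arbitrary contamination.} Let $q=\lceil\log(1/\delta)+\epsilon n\rceil$, and form $4q$ disjoint blocks of $\lfloor n/(4q)\rfloor$ observations. For each set $U$ of at least $2q$ blocks, let $\tilde\mu_U$ be the estimator of Step 1 with failure probability $2^{-4q}\delta$, computed from the observed data in $U$. Among the sets $U$ of exactly $3q$ blocks, choose one that minimizes
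\[\omega(U):=\max\left\{\dd(\tilde\mu_U,\tilde\mu_{U'}):U'\subset U,\ |U'|\ge2q\right\},\]
and return $\tilde\mu=\tilde\mu_U$.

Each set of at least $2q$ blocks contains at least $n/4$ points. Apply Step 1 to the clean data in each such set, and take a union bound. With probability at least $1-\delta$, every $U'$ that contains no corrupted point satisfies
\[\dd(\tilde\mu_{U'},\mu)\le\eta:=C\sqrt{(\sigma^2+\sigma_w^2q)/n}.\]
At most $q$ blocks are corrupted, so there is an uncorrupted set $U_0$ of $3q$ blocks. The chosen $U$ then has $\omega(U)\le\omega(U_0)\le2\eta$. The set $U\cap U_0$ is uncorrupted and has at least $2q$ blocks. Hence $\dd(\tilde\mu_U,\mu)\le\omega(U)+\eta\le3\eta$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:convex}}\label{sub:proofconvex}

\begin{proof}
Write $\ell(\theta,Z)-\ell(\theta^*,Z)$ as the integral of $\langle\nabla\ell(\cdot,Z),\theta-\theta^*\rangle$ along the segment from $\theta^*$ to $\theta$. Minkowski's inequality bounds its variance by $\tau^2\|\theta-\theta^*\|^2$, which is at most $2\tau^2e(\theta)/\alpha$ by strong convexity. This is (V).

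Lemma \ref{lem:stability} applies with $\Gamma=\|\nabla\ell\|$, and $F_S(\theta_0)\le F_S(\theta^*)$. So (L) holds with $b(s,z)=2\|\nabla\ell(\hat\theta(s),z)\|^2/(\alpha|s|)$ and $r=CL^2/(\alpha n)$.
\end{proof}

\section{Linear regression with arbitrary covariates}\label{sec:regression}

Condition (V) is not available here. The predictors are nonlinear, and their excess risk can be negative. We therefore work directly with the master theorem.

By scaling we take $m=1$. Write $f^*(x)=\E[Y\mid X=x]$ and $\xi=Y-f^*(X)$, so that $|f^*|\le1$ and $\E[\xi^2\mid X]\le1$. Put $\Lambda=\lambda n$. When $\lambda=0$, inverses are pseudo-inverses, $V=\R^d$, and all terms involving $\dist(x,V)$ are omitted.

\subsection{The base rule}

We use the Forster--Warmuth predictor \cite{FW} with a ridge term. For a sample $s=\{(x_j,y_j)\}$ and $x\in\cH$, let $A=\Lambda I+x\otimes x+\sum_jx_j\otimes x_j$, and define
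\[h_s(x):=\langle x,A^{-1}x\rangle\in[0,1],\qquad g_s(x):=(1-h_s(x))\Big\langle x,A^{-1}\sum_jy_jx_j\Big\rangle.\]
For fixed $s$, the function $g_s$ is bounded by $(\sum_jy_j^2)^{1/2}$. The rule outputs $\bar g_s$, the projection of $g_s$ onto $[-1,1]$.

The next lemma is the leave-one-out calculation of \cite{FW}, with an additional quadratic term kept on the left side.

\begin{lemma}\label{lem:FW}
Let $S=\{(x_i,y_i)\}_{i=1}^{k+1}$, let $w\in\cH$, and let $V$ be a finite-dimensional subspace. Put $g_i=g_{S^{-i}}(x_i)$, $h_i=h_{S^{-i}}(x_i)$ and $f_i=\langle w,x_i\rangle$. Then
\begin{align}
\sum_i\left[(g_i-y_i)^2-(f_i-y_i)^2+\tfrac13(g_i-f_i)^2\right]&\le\Lambda\|w\|^2+2\sum_ih_iy_i^2,\label{eq:FW}\\
\sum_ih_i&\le\dim V+\Lambda^{-1}\sum_i\dist(x_i,V)^2.\label{eq:leverage}
\end{align}
\end{lemma}

\begin{proof}
The operator in the definition of $g_i$ is $A=\Lambda I+M$ for every $i$, where $M=\sum_jx_j\otimes x_j$. Thus $\sum_ih_i=\tr(MA^{-1})$. We have $MA^{-1}\preceq I$ and $MA^{-1}\preceq M/\Lambda$. Using the first bound on $V$ and the second on $V^\perp$ gives (\ref{eq:leverage}).

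Let $p_i=\langle x_i,A^{-1}\sum_jy_jx_j\rangle$ be the fitted values of ridge regression on $S$. Expanding the ridge objective around its minimizer gives
\[\sum_i(f_i-y_i)^2+\Lambda\|w\|^2\ge\sum_i(p_i-y_i)^2+\sum_i(f_i-p_i)^2.\]
Also, $\frac13(g_i-f_i)^2\le(f_i-p_i)^2+\frac12(g_i-p_i)^2$. So the left side of (\ref{eq:FW}) is at most
\[\Lambda\|w\|^2+\sum_i\left[\tfrac32(g_i-p_i)^2+2(g_i-p_i)(p_i-y_i)\right].\]
Now $g_i=(1-h_i)(p_i-h_iy_i)$. With $q_i=p_i+(1-h_i)y_i$, we have $g_i-p_i=-h_iq_i$ and $p_i-y_i=q_i-(2-h_i)y_i$. The $i$-th bracket is therefore
\[-h_i\left(2-\tfrac32h_i\right)q_i^2+2h_i(2-h_i)q_iy_i\le\frac{(2-h_i)^2}{2-\frac32h_i}\,h_iy_i^2\le2h_iy_i^2.\qedhere\]
\end{proof}

\subsection{The certificate}

Fix $f=\langle w,\cdot\rangle$ with $R(f)<\infty$, and fix $V$ with $\E\dist(X,V)^2<\infty$. Put
\[r:=C_2\left(\lambda\|w\|^2+\frac{\dim V+\lambda^{-1}\E\dist(X,V)^2}{n}\right),\qquad\cE(s):=R(\bar g_s)-R(f)-r.\]

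\begin{lemma}\label{lem:certificate}
If the universal constant $C_2$ is large enough, then $\cE$ is $100$-certified for the sample size $n_1$.
\end{lemma}

\begin{proof}
Clearly $\cE$ is bounded from below. For $z=(x,y)$, abbreviate $g=g_s(x)$, $h=h_s(x)$ and $f=f(x)$. Let $\Delta=\Delta'+\Delta''-\Delta'''$, where
\begin{gather*}
\Delta'=(g-y)^2-(f-y)^2+\tfrac13(g-f)^2,\qquad\Delta''=h\,(5-2y^2),\\
\Delta'''=\frac{\Lambda\|w\|^2+5\dim V}{|s|+1}+\frac{5\dist(x,V)^2}{\Lambda}.
\end{gather*}
Adding five times (\ref{eq:leverage}) to (\ref{eq:FW}) gives (C1). For fixed $s$, each of the three terms is $P$-integrable.

We turn to (C2). Fix $\rho$ with values in $[0,1.1]$. Since $|s|\ge n/300$, we have $\int\rho\Delta'''\,dP\le r$ for large $C_2$. We bound the other two terms conditionally on $X=x$. Let $\E_x$ denote this conditional expectation, and put $\bar\rho=\E_x\rho$ and $\chi^2=\E_x(\rho-1)^2$. Note that $\chi^2\ge1/4$ whenever $\bar\rho<1/2$. In particular,
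\begin{equation}\label{eq:second}
\E_x[\rho\Delta'']\ge h\,(5\bar\rho-2.2)\ge-9\chi^2.
\end{equation}

For $\Delta'$, put $a=g-f^*(x)$ and $\beta=f-f^*(x)$. Then
\[\E_x[\rho\Delta']=\bar\rho\left(a^2-\beta^2+\tfrac13(a-\beta)^2\right)-2(a-\beta)\,\E_x[\rho\xi].\]
Since $\E_x\xi=0$ and $\E_x\xi^2\le1$, the Cauchy--Schwarz inequality gives
\[(\E_x[\rho\xi])^2\le\min\{\chi^2,\,1.1\bar\rho\}\le5\bar\rho\chi^2.\]
Hence $2|a-\beta|\,|\E_x[\rho\xi]|\le\frac1{12}\bar\rho(a-\beta)^2+60\chi^2$, and
\begin{equation}\label{eq:first}
\E_x[\rho\Delta']\ge\bar\rho\left(a^2-\beta^2+\tfrac14(a-\beta)^2\right)-60\chi^2.
\end{equation}

It remains to remove the factor $\bar\rho$. Let $\kappa=\bar\rho-1\in[-1,0.1]$. Then
\begin{align*}
\bar\rho\left(a^2-\beta^2+\tfrac14(a-\beta)^2\right)&=a^2-\beta^2+\frac{1-3\kappa}{4}(a-\beta)^2+2\kappa a(a-\beta)\\
&\ge\left(1-\frac{4\kappa^2}{1-3\kappa}\right)a^2-\beta^2.
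\end{align*}
On this range of $\kappa$, we have $4\kappa^2/(1-3\kappa)\le\min\{1,6\kappa^2\}$. The number $\bar a=\bar g_s(x)-f^*(x)$ satisfies $|\bar a|\le\min\{|a|,2\}$, and $\kappa^2\le\chi^2$. So the last expression is at least $\bar a^2-\beta^2-24\chi^2$.

Combining this with (\ref{eq:second}) and (\ref{eq:first}) gives
\[\E_x[\rho(\Delta'+\Delta'')]\ge\bar a^2-\beta^2-93\chi^2.\]
The integral of $\bar a^2-\beta^2$ over $x$ is $R(\bar g_s)-R(f)$, so (C2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regression}}

\begin{proof}
Every function with values in $[-1,1]$ has risk at most $R(f^*)+4$. If $t>cn$, we output $\tilde g=0$ and there is nothing to prove. Otherwise, take $N=\lceil2e^{103t}n^{22}\rceil$ candidates $g_i=\bar g_{Z^\epsilon_{J_i}}$, as described at the start of Section \ref{sec:general}. Let $\tilde g$ be their aggregate from Proposition \ref{prop:aggregate}, computed on the second half of the data. The condition on $t_N$ in that proposition holds because $1\le t\le cn$.

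It suffices to show that, for each fixed $w$ and $V$,
\begin{equation}\label{eq:goal}
R(\tilde g)\le R(f)+r+Ct/n\qquad\text{with probability at least }1-\delta.
\end{equation}
Indeed, we may then choose $w$ and $V$ to come within $1/n$ of the infima in the theorem. If $R(f)+r>R(f^*)+4$, then (\ref{eq:goal}) is trivial. So we may assume that $\cE\ge-4$.

Apply Theorem \ref{thm:master} with $v=100$, as Lemma \ref{lem:certificate} allows. Then $u=2\cdot10^5\,t/n_1$ and $\psi\le1+4/u\le n$. It follows that
\[\psi^{20}\le\sum_{j=0}^{n-1}(j+1)^{20}\,\one\{\psi>j\}.\]
Since $\sum_j(j+1)^{-2}<2$, on the event of Theorem \ref{thm:master} there is an integer $j\in[0,n-1]$, depending on the data, such that
\[\PP_J\left(\psi(Z_J)>j,\ J\cap O=\emptyset\right)\ge\tfrac12e^{-102t}(j+1)^{-22}.\]
Except with probability $e^{-t}$, some $J_l$ with $l\le\lceil2e^{103t}(j+1)^{22}\rceil\le N$ has both properties. For this index,
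\[R(g_l)\le R(f)+r+(1-j)u\qquad\text{and}\qquad t_l\le Ct+44\log(j+1).\]
Thus a candidate that is harder to find is also better. Proposition \ref{prop:aggregate} gives
\[R(\tilde g)\le R(f)+r+\frac{Ct}{n}+\frac{C\log(j+1)}{n}-ju.\]
Since $u\ge1/n$, the last two terms add up to at most $C'/n$ for a universal $C'$. The total failure probability is at most $3e^{-t}\le\delta$, which proves (\ref{eq:goal}).

Finally, let $\cH=\R^d$ and $\lambda=\epsilon=0$. Then $N$ is polynomial in $n$ and $1/\delta$, and evaluating a candidate requires one pseudo-inverse of a $d\times d$ matrix. The game in Proposition \ref{prop:aggregate} has $N^2\times N$ entries, which are bounded by a constant when (\ref{eq:pair}) holds. It suffices to solve it to accuracy $1/n$, and the multiplicative weights method does so in polynomially many operations.
\end{proof}

\end{document}
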